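# The recursion hierarchy survives parallelism, real numbers and probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Longley showed that in PCF, recursion at type level $k+1$ cannot be reduced to recursion at level $k$. In Plotkin's PCF with parallel conditional and existential quantifier, level 1 suffices. We show that the hierarchy remains strict when PCF is extended by arbitrary continuous first-order primitives over arbitrary ground domains. For second-order extensions of PCF with parallel conditional and oracles, we prove a dichotomy: either the hierarchy is strict at every level, or the language defines every element of the Scott model. We also prove strictness for probabilistic PCF, and show that new degrees of parallelism appear at every type level. All the lower bounds are derived from the strictness of the projective hierarchy, by means of an infinitary logical relation.

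*Keywords:* higher types, recursion, PCF, degrees of parallelism, logical relations, projective sets.

## 1. Introduction

Let $\mathrm{PCF}_k$ be the fragment of PCF whose fixed point operators $Y_\sigma$ are restricted to types $\sigma$ of level at most $k$. Answering a question of Berger [1], Longley [8] proved that these fragments increase strictly in expressive power. His proof analyses nested sequential procedures, and depends on a program having a unique next query at each moment.

Some extensions of PCF behave quite differently. Plotkin [12] added a parallel conditional $\mathit{pif}$, which makes the Scott model fully abstract, and then a second-order quantifier $\exists$, which makes every computable element definable. With both present, recursion at level 1 is enough. Longley [8, §7.4] asks which other notions of computation resemble PCF in having a strict hierarchy.

We answer this question for a large class of languages. No collection of continuous first-order primitives collapses the hierarchy, whatever ground domains they act on. This covers $\mathrm{PCF}+\mathit{pif}$ and Escardó's Real PCF [3]. At second order, in the presence of $\mathit{pif}$ and oracles, Plotkin's example is the only one: a collapse occurs exactly when $\exists$ is definable. The hierarchy for probabilistic PCF is also strict. Our proofs are independent of Longley's theorem, and recover it as a special case.

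To see the idea, consider the functions
$$f_*=\lambda z.0,\qquad f_i(z)=\begin{cases}1&\text{if }z=i,\\ \bot&\text{otherwise}\end{cases}\qquad(i\in\mathbb N).\tag{1}$$
Every $f_i$ contradicts $f_*$, but a fixed argument exposes at most one of these contradictions. The quantifier $\exists$ exposes them all, since it maps $f_*$ to $0$ and every $f_i$ to $1$. We turn this observation into a logical relation $R$ on infinite families of functionals, and call a functional *tame* if it preserves $R$. All first-order functions and all fixed point operators are tame.

Each additional type level puts another quantifier over families into the definition of $R$, and these quantifiers cannot be eliminated. So there are families in $R$ at level $k+1$ that cannot be manufactured from families at level $k$. We use these as *keys*, and build a function $g$ that releases each key only on being shown the previous one. A term with $n$ nested calls to $g$ then obtains at most $n$ keys, whatever tame machinery of lower type it uses. The fixed point of $g$ obtains them all.

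Section 2 fixes the setting and states the results. Section 3 introduces tameness, Section 4 constructs the keys, and Section 5 proves the main lower bound. Section 6 examines the extent of the tame functionals, obtaining the dichotomy and the application to degrees of parallelism. Section 7 treats probabilistic PCF, and Section 8 discusses related work and open questions.

## 2. Background

### 2.1. Domains and languages

A *domain* will be a pointed, bounded complete, countably based continuous dcpo. Domains form a cartesian closed category, and bounded joins of functions are pointwise [4]. We write $\ll$ for the way-below relation, and call two elements *consistent* if they have an upper bound.

Types are generated by $\to$ from the ground type $\mathtt N$, interpreted as $\mathbb N_\bot$, and possibly further ground types $\delta$, interpreted as arbitrary domains. The *elements* of type $\sigma\to\tau$ are all the continuous functions. Levels are given by
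$$\mathrm{lv}(\mathtt N)=0,\qquad \mathrm{lv}(\delta)=1\ \ (\delta\ne\mathtt N),\qquad \mathrm{lv}(\sigma\to\tau)=\max(\mathrm{lv}(\sigma)+1,\mathrm{lv}(\tau)).$$
Thus a real number or a stream counts as an object of level 1. An element is *first-order* if its type is $\delta_1\to\cdots\to\delta_r\to\delta$, with $r\ge0$ and all these types ground. The pure types are $\overline0=\mathtt N$ and $\overline{k+1}=\overline k\to\mathtt N$.

PCF is the simply typed $\lambda$-calculus with numerals, successor, predecessor, a conditional and the least fixed point operators $Y_\sigma$. For a set $K$ of elements, called *primitives*, $\mathrm{PCF}+K$ and $\mathrm{PCF}_k+K$ have a further constant for each member of $K$. A superscript $\Omega$ adds all elements of type $\mathtt N\to\mathtt N$ as oracles. An element is *definable* in a language if some closed term denotes it.

A language has a *finite basis* if all its definable elements are $\lambda$-definable from finitely many of them. It has a *universal type* if all types are definable retracts of a single type. We abbreviate $Y_{\overline k}$ to $Y_k$, and define the iterator by
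$$\mathit{It}_k\,m\,g=g^m(\bot)\qquad(m:\mathtt N,\ g:\overline k\to\overline k).$$

The parallel primitives are the least continuous functions satisfying
$$\mathit{pif}(1,a,b)=a,\qquad \mathit{pif}(0,a,b)=b,\qquad \mathit{pif}(\bot,a,a)=a,$$
$$\exists f=0\ \text{ if } f(\bot)=0,\qquad \exists f=1\ \text{ if } f(i)=1\text{ for some } i\in\mathbb N.$$
We use Plotkin's universality theorem in the following form; see [12], [10] and [8, §2.4].

**Theorem 2.1.** *Over the single ground type $\mathtt N$, every type is a retract of $\mathtt N\to\mathtt N$ by maps definable in $\mathrm{PCF}_1+\mathit{pif}+\exists$. Hence $\mathrm{PCF}^\Omega_1+\mathit{pif}+\exists$ defines every element.*

### 2.2. Statement of results

The tame elements are defined in Section 3. They include all first-order elements and are closed under $\mathrm{PCF}^\Omega$-definability.

**Theorem 2.2.** *Let $K$ be a set of tame primitives, over any ground domains.*

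1. *Suppose $k\ge1$ and all members of $K$ have level at most $k+2$. Then no closed term of $\mathrm{PCF}^\Omega_k+K$ agrees with $Y_{k+1}$ on all tuples of $\mathrm{PCF}_0$-definable arguments. The same holds for $\mathit{It}_{k+1}$.*
2. *$\mathrm{PCF}+K$ has no finite basis, and $\mathrm{PCF}^\Omega+K$ has no universal type.*

For first-order $K$, part 1 applies to every $k\ge1$. The distinguishing arguments are $\mathrm{PCF}_0$ programs, so the separation holds up to observational equivalence under any operational semantics for which the model is adequate.

**Theorem 2.3.** *Suppose $\mathtt N$ is the only ground type.*

1. *Let $K$ be a set of primitives of level at most 2 that contains $\mathit{pif}$. If $\exists$ is definable in $\mathrm{PCF}^\Omega+K$, then $\mathrm{PCF}^\Omega_1+K$ defines every element of every type. Otherwise all members of $K$ are tame, and the hierarchy $(\mathrm{PCF}^\Omega_k+K)_{k\ge1}$ is strict at every level.*
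2. *The tame elements form a maximal proper class closed under PCF-definability.*
3. *For each $k\ge1$, some computable element of level $k+1$ is not interdefinable with any set of elements of level at most $k$, either over PCF or over $\mathrm{PCF}^\Omega+\mathit{pif}$.*

**Theorem 2.4.** *For every $k\ge0$, there is a type $\sigma$ of level $k+1$ such that $Y_\sigma$ is not definable in probabilistic $\mathrm{PCF}_k$, even up to observational equivalence.*

### 2.3. Projective sets

The Lawson topology on a domain is compact and metrizable, makes the order closed, and has the same Borel sets as the Scott topology [4]. Consequently Scott-continuous maps of finitely many arguments are Borel. Consistency of pairs and boundedness of sequences are closed conditions.

We need the following standard facts about the projective classes [6]. The class $\mathbf\Sigma^1_k$ contains the Borel sets and the classes $\mathbf\Pi^1_l$ for $l<k$. It is closed under countable unions and intersections, Borel preimages, and existential quantification over Polish spaces. For each $k\ge1$, some $\mathbf\Pi^1_k$ subset of $2^\omega$ is not $\mathbf\Sigma^1_k$.

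Let $P$ be a finite power of $2^\omega$. For $p\in P$, write $p|m$ for the first $m$ digits of each coordinate. If $A\subseteq P$ is $\mathbf\Pi^1_1$, there is a set $Q$ with
$$p\notin A\iff \exists\alpha\in2^\omega.\ (p|m,\alpha|m)\in Q\text{ for infinitely many }m.\tag{2}$$
This follows from the usual tree representation by coding a branch $a_0a_1\cdots$ as $0^{a_0}10^{a_1}1\cdots$. If $A$ is $\mathbf\Pi^1_{k+1}$, there is a $\mathbf\Pi^1_k$ set $A'\subseteq P\times2^\omega$ with
$$p\notin A\iff\exists\alpha\in 2^\omega.\ (p,\alpha)\in A'.\tag{3}$$
The lightface versions of (2) and (3) hold with $Q$ recursive.

## 3. Tame functionals

A *family* of type $\sigma$ is a tuple $x=(x_*,x_0,x_1,\ldots)$ of elements of type $\sigma$ such that $\{x_i:i\in\mathbb N\}$ is bounded above. The bound need not lie above $x_*$. The index $i$ ranges over $\mathbb N$ and $j$ over $\{*\}\cup\mathbb N$. "Almost all" means all but finitely many.

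We apply and order families componentwise, and identify an element with its constant family. By monotonicity, a term evaluated componentwise on families yields a family.

**Definition 3.1.** We define sets $R_\sigma$ of families by induction on types.

- For ground $\delta$, we put $x\in R_\delta$ if each $d\ll x_*$ is consistent with almost all $x_i$.
- We put $x\in R_{\sigma\to\tau}$ if $xy\in R_\tau$ for every $y\in R_\sigma$.

An element is *tame* if its constant family belongs to $R$.

Thus a family of type $\mathtt N$ lies outside $R$ exactly when $x_*$ is a number and infinitely many $x_i$ equal a different number.

**Lemma 3.2.** *The following hold at every type.*

1. *If $x_*=\bot$, or almost all $x_i$ are $\bot$, then the family $x$ belongs to $R$.*
2. *$R$ is downward closed.*
3. *$R$ is closed under directed joins in the $*$-component, with the other components held fixed.*
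4. *Let $\varphi:\mathbb N\rightharpoonup\mathbb N$ be injective. Put $x^\varphi_*=x_*$ and $x^\varphi_i=x_{\varphi(i)}$, taking this to be $\bot$ if $\varphi(i)$ is undefined. If $x\in R$ then $x^\varphi\in R$.*
5. *A $\lambda$-term with tame constants has its value in $R$ whenever its free variables have values in $R$.*

*Proof.* Parts 1–4 hold at ground types by inspection. For part 3, recall that an element way below a directed join is way below some member. Parts 1–3 pass to function types pointwise. Part 4 passes to function types because $x^\varphi y=(x\,y^{\varphi^{-1}})^\varphi$. Part 5 is the usual induction on terms for a logical relation. ∎

**Proposition 3.3.** *All first-order elements and all $Y_\sigma$ are tame. Hence tameness is preserved by $\mathrm{PCF}^\Omega$-definability.*

*Proof.* Let $F$ be first-order, let $\vec x$ be ground families in $R$, and suppose $d\ll F\vec x_*$. By continuity, $d\sqsubseteq F\vec d$ for some $\vec d\ll\vec x_*$. For almost all $i$, the tuples $\vec d$ and $\vec x_i$ have an upper bound. Its image under $F$ bounds $d$ and $F\vec x_i$.

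Now let $g\in R_{\sigma\to\sigma}$, and consider the families
$$z^m=(g_*^m(\bot),\ Yg_0,\ Yg_1,\ \ldots).$$
We have $z^0\in R$ by Lemma 3.2(1), and $z^{m+1}=gz^m$. So all $z^m$ belong to $R$, and Lemma 3.2(3) gives $Yg\in R$. The last assertion follows by Lemma 3.2(5). ∎

We next bound the complexity of $R$.

**Lemma 3.4.**

1. *A family $x$ of type $\mathtt N^r\to\delta$, with $\delta$ ground, belongs to $R$ iff $x\vec n\in R_\delta$ for all $\vec n\in\mathbb N^r$.*
2. *If $k\ge1$ and $\mathrm{lv}(\sigma)\le k$, then $R_\sigma$ is $\mathbf\Sigma^1_k$. If $\mathrm{lv}(\sigma)\le1$, it is Borel.*

*Proof.* (1) Numerals are tame, so the condition is necessary. Conversely, for each $y\in R_{\mathtt N}$ there is a number above $y_*$ and almost all $y_i$. Given $\vec y\in R$, let $\vec n$ be a tuple of such numbers. Any $d\ll x_*\vec y_*$ is way below $x_*\vec n$. It is therefore consistent with almost all $x_i\vec n$, and hence with almost all $x_i\vec y_i$.

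(2) At ground types we may restrict $d$ to a countable basis, so $R_\delta$ is Borel. By (1), the same holds for all types of level at most 1. If $\sigma=\vec\tau\to\delta$, then membership of a family $x$ in $R_\sigma$ says
$$\forall\vec y.\ (\vec y\in R_{\vec\tau}\ \Rightarrow\ x\vec y\in R_\delta).$$
When the $R_{\vec\tau}$ are $\mathbf\Sigma^1_k$, this condition is $\mathbf\Pi^1_k$, and so $\mathbf\Sigma^1_{k+1}$. ∎

By part 1, the family $f$ in (1) belongs to $R$. Since $\exists f=(0,1,1,\ldots)$, the quantifier $\exists$ is not tame.

## 4. Locks and keys

Given a projective set $A$, we associate a key and a lock with each parameter $p$. The key always opens the lock. For $p\in A$ the key belongs to $R$, and for $p\notin A$ the lock does. We begin with a form of (2) that survives passage to subsequences.

**Lemma 4.1.** *Let $A\subseteq P$ be $\mathbf\Pi^1_1$. One can declare certain words over $\{0,1,2,3\}$ to be* critical *for $p$ so that the following hold.*

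1. *Whether a word of length $i$ is critical depends only on the word and $p|i$.*
2. *If $p\in A$, every $\gamma\in4^\omega$ has only finitely many critical prefixes.*
3. *If $p\notin A$ and $I\subseteq\mathbb N$ is infinite, some $\gamma\in4^\omega$ has $\gamma|i$ critical for infinitely many $i\in I$.*

*Proof.* Take $Q$ as in (2). For a binary word $s$, let $c(p,s)$ count the $m\le|s|$ with $(p|m,s|m)\in Q$. Regard a word over four letters as a pair $(s,b)$ of binary words. Call it critical if $b$ ends in $1$ and contains at most $c(p,s)$ ones. Part 1 is clear.

If $p\in A$ and $\gamma=(\alpha,\beta)$, the numbers $c(p,\alpha|i)$ have a bound $c$. A critical prefix must end at one of the first $c$ ones of $\beta$. This proves part 2.

If $p\notin A$, choose $\alpha$ with $c(p,\alpha|i)\to\infty$. Choose $0<i_1<i_2<\cdots$ in $I$ with $c(p,\alpha|i_n)\ge n$, and let $\beta$ have its ones at the positions $i_n-1$. Each $(\alpha,\beta)|i_n$ is then critical. ∎

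To work with pure types, we store numerical data inside functionals. For $v:\overline k$, put $v\langle m\rangle=v(m)$ if $k=1$, and $v\langle m\rangle=v(\lambda z.m)$ if $k\ge2$. We call $v\langle0\rangle$ the *channel* of $v$. The constant function $\lambda z.m$ has channel $m$. Different keys will later occupy different channels.

**Proposition 4.2.** *Let $k\ge1$ and let $A\subseteq P$ be $\mathbf\Pi^1_k$. There are families $\kappa^p:\overline{k+1}$ and $L^{p,e}:\overline{k+1}\to\mathtt N$, for $p\in P$ and $e\in\mathbb N$, with the following properties.*

- **(K1)** *Every component is $\mathrm{PCF}_0$-definable. The $*$-components are independent of $p$ and take values in $\{0,\bot\}$. The $i$-components depend on $p$ only through $p|i$ and take values in $\{1,\bot\}$.*
- **(K2)** *$L^{p,e}_jx$ depends only on the values of $x$ at arguments with channel $e$.*
- **(K3)** *$L^{p,e}\kappa^p=(0,1,1,\ldots)$.*
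- **(K4)** *If $p\in A$ then $\kappa^p\in R$.*
- **(K5)** *If $p\notin A$ then $L^{p,e}\in R$.*

*Proof.* We use induction on $k$. All functionals below are undefined except where a value is specified. Note that (K1) supplies the upper bound required of a family, namely the constant function with value $1$.

*Base case $k=1$.* For a finite or infinite word $w$, let $[e,w]:\overline1$ send $0$ to $e$ and $m+2$ to $w(m)$. Write $\varepsilon$ for the empty word, and define
$$\begin{aligned}
\kappa^p_*v&=0,\\
\kappa^p_iv&=1&&\text{if }v(2)\cdots v(i+1)\text{ is a critical word for }p,\\
L^{p,e}_*x&=0&&\text{if }x[e,\varepsilon]=0,\\
L^{p,e}_ix&=1&&\text{if }x[e,w]=1\text{ for every critical word }w\text{ of length }i.
\end{aligned}$$
Each component performs finitely many tests, and (K1)–(K3) are immediate.

For (K4), let $p\in A$ and let $v$ be a family of type $\overline1$. The $v_i$ are bounded, so all the words over $\{0,1,2,3\}$ read from them are prefixes of a single $\gamma\in4^\omega$. By Lemma 4.1(2), almost all $\kappa^p_iv_i$ are $\bot$.

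For (K5), let $p\notin A$ and $x\in R$, and suppose $L^{p,e}x\notin R$. Then $L^{p,e}_*x_*=0$, and $L^{p,e}_ix_i=1$ for all $i$ in an infinite set $I$. Take $\gamma$ from Lemma 4.1(3). By monotonicity, $x_*[e,\gamma]=0$, and $x_i[e,\gamma]=1$ for infinitely many $i$. This contradicts $x\in R$, because $[e,\gamma]$ is first-order and hence tame.

*Induction step.* Let $A$ be $\mathbf\Pi^1_{k+1}$ and take $A'$ as in (3). Let $\tilde\kappa,\tilde L$ be keys and locks for $A'$. By (K1), we may index their $i$-components by $(p,s)$ with $s\in2^i$, and omit the parameter from their $*$-components.

For $x:\overline{k+1}$ and a finite or infinite binary word $s$, put
$$[e,s,x]=\lambda v^{\overline k}.\ \mathbf{case}\ v\langle0\rangle\ \mathbf{of}\ (0\Rightarrow e\mid1\Rightarrow xv\mid m+2\Rightarrow s(m)).$$
This has channel $e$ and satisfies $[e,s,x]\langle m+2\rangle=s(m)$. By (K2), the locks $\tilde L$ for channel $1$ do not distinguish it from $x$. Define
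$$\begin{aligned}
\kappa^p_*u&=\tilde L^{1}_*u,\\
\kappa^p_iu&=\tilde L^{(p,s),1}_iu&&\text{if }s=u\langle2\rangle\cdots u\langle i+1\rangle\text{ is a binary word},\\
L^{p,e}_*x&=0&&\text{if }x[e,\varepsilon,\tilde\kappa_*]=0,\\
L^{p,e}_ix&=1&&\text{if }x[e,s,\tilde\kappa^{(p,s)}_i]=1\text{ for all }s\in2^i.
\end{aligned}$$
Properties (K1) and (K2) hold by inspection. For (K3), we have
$$\kappa^p_i[e,s,\tilde\kappa_i^{(p,s)}]=\tilde L_i^{(p,s),1}\tilde\kappa_i^{(p,s)}=1,$$
and the calculation for $*$ is the same, with result $0$.

For (K4), let $p\in A$ and $u\in R$. Since the $u_i$ are bounded, the binary words read from them are prefixes of a single $\alpha$. Therefore $\kappa^pu\sqsubseteq\tilde L^{(p,\alpha),1}u$. As $(p,\alpha)\notin A'$, the right side belongs to $R$ by (K5) for $A'$, and so does the left.

For (K5), let $p\notin A$ and choose $\alpha$ with $(p,\alpha)\in A'$. The map $\lambda x.[e,\alpha,x]$ is $\mathrm{PCF}^\Omega$-definable. So $u=[e,\alpha,\tilde\kappa^{(p,\alpha)}]$ belongs to $R$, by (K4) for $A'$. For every $x\in R$, monotonicity gives $L^{p,e}x\sqsubseteq xu\in R$. ∎

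Properties (K3)–(K5) imply
$$\kappa^p\in R\iff p\in A.\tag{4}$$

## 5. Tame constants cannot shorten an iteration

Consider a term in which a free variable $g$ is always applied to an argument. A *call* is an occurrence of a subterm $gB$. Its *height* is one more than the greatest height of a call within $B$, or $1$ if $B$ contains none. The *depth* of the term is the greatest height of its calls.

We wish to choose $n$ locks so that no call opens one prematurely. There is an apparent circularity here, since a term may use the behaviour of later locks to forge an earlier key. We resolve it by choosing the parameters one at a time, while all later parameters range over the complement of $A$. The argument is stated abstractly so that it can be reused in Section 7.

**Lemma 5.1.** *Let $A\subseteq2^\omega$ be $\mathbf\Pi^1_l$ but not $\mathbf\Sigma^1_l$, let $n\ge1$, and let $\delta$ be ground. Suppose we have families $g^{\vec p}:\sigma\to\sigma$ for $\vec p\in(2^\omega)^n$, and $L^{p,e}:\sigma\to\delta$ for $p\in2^\omega$ and $1\le e\le n$. Assume these are Borel in their parameters, and that:*

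- **(a)** *$L^{p,e}\in R$ whenever $p\notin A$;*
- **(b)** *if $1\le h\le n$, $p_1,\ldots,p_h\in A$, $x\in R$, and $L^{p_e,e}x\in R$ for all $e\ge h$, then $g^{\vec p}x\in R$.*

*Let $t$ be a term with tame constants, no free variable other than $g$, and depth at most $n$. Suppose $R_\tau$ is $\mathbf\Sigma^1_l$ for the type $\tau$ of every bound variable of $t$. Then $t[g^{\vec p}]\in R$ for some $\vec p$.*

*Proof.* For given $\vec p$, interpret $g$ as $g^{\vec p}$. An *environment* for a subterm will mean an assignment of families in $R$ to the bound variables in scope there. Say that a call $gB$ *opens lock $e$* if $L^{p_e,e}B\notin R$ in some environment. Say that $\vec p$ is *$h$-secure* if no call of height $h'\le h$ opens a lock $e\ge h'$.

Failure of $h$-security is a $\mathbf\Sigma^1_l$ condition on $\vec p$. Indeed, there are finitely many calls and locks, the environments form $\mathbf\Sigma^1_l$ sets, and both evaluation and $R_\delta$ are Borel.

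*Claim 1. Suppose $p_1,\ldots,p_h\in A$ and $\vec p$ is $h$-secure. Let $T$ be a subterm, other than $g$ itself, all of whose calls have height at most $h$. Then $T$ has its value in $R$ in every environment.*

We argue by induction on $T$, as for Lemma 3.2(5). The only new case is a call $gB$ of height $h'\le h$. Here $B\in R$ by the induction hypothesis, and $L^{p_e,e}B\in R$ for $e\ge h'$ by security. So (b) applies with $h'$ in place of $h$.

*Claim 2. For each $0\le h\le n$ there are $p_1,\ldots,p_h\in A$ such that $\vec p$ is $h$-secure for all $p_{h+1},\ldots,p_n\notin A$.*

The case $h=0$ is vacuous. Suppose $p_1,\ldots,p_{h-1}$ have been chosen, and put
$$X=\{p_h:\ \vec p\text{ is not }h\text{-secure for some }p_{h+1},\ldots,p_n\notin A\}.$$
The complement of $A$ is $\mathbf\Sigma^1_l$, so $X$ is $\mathbf\Sigma^1_l$.

We show that $X\subseteq A$. Suppose $p_h,\ldots,p_n$ all lie outside $A$. Then $\vec p$ is $(h-1)$-secure by the choice of $p_1,\ldots,p_{h-1}$. If $gB$ has height $h$, Claim 1 gives $B\in R$ in every environment. By (a), the locks $L^{p_e,e}$ with $e\ge h$ belong to $R$, so this call opens none of them. Thus $\vec p$ is $h$-secure, as required.

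Since $A$ is not $\mathbf\Sigma^1_l$, there is some $p_h\in A\setminus X$. This proves Claim 2.

The lemma follows by taking $h=n$ in both claims. ∎

**Theorem 5.2.** *Let $k,n\ge1$. Let $t:\mathtt N$ be a term in long $\beta\eta$-normal form, whose constants are tame and of level at most $k+2$, and which has no free variable other than $g:\overline{k+1}\to\overline{k+1}$. If $t$ has depth at most $n$, there is a $\mathrm{PCF}_0$-definable $G$ such that $G^{n+1}(\bot)(\lambda z.0)$ is defined and differs from $t[G]$.*

The bound is exact, since $g^{n+1}(\bot)(\lambda z.0)$ itself has depth $n+1$.

*Proof.* Choose $A\subseteq2^\omega$ in $\mathbf\Pi^1_k\setminus\mathbf\Sigma^1_k$, and take the keys and locks of Proposition 4.2. Write $a;b$ for the first-order operation that returns $b$ if $a\ne\bot$. Define $g^{\vec p}$ componentwise by
$$g^{\vec p}\,x\,v=\begin{cases}
\kappa^{p_1}v&\text{if }v\langle0\rangle=1,\\
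(L^{p_e,e}x)\,;\,\kappa^{p_{e+1}}v&\text{if }v\langle0\rangle=e+1,\ \ 1\le e<n,\\
L^{p_n,n}x&\text{if }v\langle0\rangle=0,
\end{cases}\tag{5}$$
with value $\bot$ otherwise. By (K1), this is a family of $\mathrm{PCF}_0$-definable elements, and it is Borel in $\vec p$.

By (K2), (K3) and induction on $e\le n$, the iterate $(g^{\vec p})^e(\bot)$ agrees with $\kappa^{p_e}$ on channel $e$. Therefore, for every $\vec p$,
$$(g^{\vec p})^{n+1}(\bot)(\lambda z.0)=(0,1,1,\ldots)\notin R.\tag{6}$$

We verify the hypotheses of Lemma 5.1 with $l=k$. Condition (a) is (K5). For (b), let $x$ and $h$ be as stated there, and let $v\in R$. A finite case distinction is first-order, and $v\langle0\rangle\in R$. So it suffices to show that each branch of (5) belongs to $R$.

- The first branch, and the middle branches with $e<h$, belong to $R$ by (K4) and downward closure.
- For a middle branch with $e\ge h$, we have $L^{p_e,e}x\in R$. By (K1), either its $*$-component or almost all its $i$-components must be $\bot$. The branch inherits this property, and Lemma 3.2(1) applies.
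- The last branch belongs to $R$ by assumption.

Finally, every bound variable of $t$ has level at most $k$. Working inwards from the root, each block of abstractions begins an argument of a constant or variable of level at most $k+2$. That argument has level at most $k+1$, so the variables it binds have level at most $k$. Lemma 3.4(2) thus gives the required complexity bound.

We obtain $\vec p$ with $t[g^{\vec p}]\in R$. By (6), some component $G=g^{\vec p}_j$ is as required. ∎

*Proof of Theorem 2.2.* (1) All constants of $\mathrm{PCF}^\Omega_k+K$ are tame and have level at most $k+2$. Given a candidate $M$ for $Y_{k+1}$, treat the constants as inert symbols and let $t$ be the long normal form of $Mg(\lambda z.0)$. Choose $n\ge1$ bounding its depth. For the $G$ of Theorem 5.2, we have
$$Y_{k+1}G(\lambda z.0)=G^{n+1}(\bot)(\lambda z.0)\ne MG(\lambda z.0).$$
For the iterator, normalize $Mmg(\lambda z.0)$ with $m$ a symbol of type $\mathtt N$. Choose $n$ as before, and then interpret $m$ as $n+1$.

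(2) A finite basis would consist of tame elements of level at most $k+2$ for some $k\ge1$. It would $\lambda$-define $Y_{k+1}$, contrary to (1).

Suppose a universal type $\upsilon$ had level at most $k$, where $k\ge1$. There would be tame maps $s:\overline{k+1}\to\upsilon$ and $r:\upsilon\to\overline{k+1}$ with $r\circ s=\mathit{id}$. By (4), we would have $p\in A$ iff $s\kappa^p\in R_\upsilon$. Every $\mathbf\Pi^1_k$ set would then be $\mathbf\Sigma^1_k$, which is false. ∎

Since $\mathit{It}_{k+1}$ is $\mathrm{PCF}_0$-definable from Gödel's recursor at type $\overline{k+1}$, part 1 excludes that recursor too. For PCF itself, this was conjectured in [8, §7.3].

## 6. The extent of the tame functionals

In this section $\mathtt N$ is the only ground type. We prove the three parts of Theorem 2.3 in turn.

### 6.1. Second-order primitives

We first record two standard constructions.

**Lemma 6.1.**

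1. *Every first-order element is definable in $\mathrm{PCF}^\Omega_1+\mathit{pif}$.*
2. *Let $m\ne m'$ be numbers. Suppose $Ef=m$ whenever $f(\bot)=0$, and $Ef=m'$ whenever some $f(i)=1$. Then $\exists$ is definable in $\mathrm{PCF}^\Omega_1+\mathit{pif}+E$.*

*Proof.* (1) Write a first-order $\Phi\neq\bot$ as the join of a sequence of step functions $(b_l\Rightarrow c_l)$, with $b_l\in\mathbb N_\bot^r$ and $c_l\in\mathbb N$. Using oracles and parallel conjunction, we can define, uniformly in $l$, a test $t_l(y)$ that is $1$ if $y\sqsupseteq b_l$, is $0$ if $y$ is inconsistent with $b_l$, and is $\bot$ otherwise. Then
$$\Phi y=\mathit{pif}(t_0(y),c_0,\mathit{pif}(t_1(y),c_1,\cdots)).$$
Indeed, if $t_l(y)=1$, every earlier test that is not $0$ carries the value $c_l$. If no test is $1$, all finite unfoldings give $\bot$. The right side needs recursion only at type $\mathtt N\to\mathtt N$.

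(2) By (1), we can define the binary operation that converges iff either argument does. With it, one recursion at type $\mathtt N\to\mathtt N$ gives a term $C$ such that $Cf$ converges iff $f(\bot)=0$ or some $f(i)=1$. Then $\exists f=Cf;(\mathbf{if}\ Ef=m\ \mathbf{then}\ 0\ \mathbf{else}\ 1)$. ∎

Now suppose $F$ is not tame. Using Lemma 3.2(4) to pass to a subsequence, we obtain $x^1,\ldots,x^q\in R$ and numbers $m\ne m'$ with
$$Fx^1\cdots x^q=(m,m',m',\ldots).\tag{7}$$
Say that $H$ *selects* a family $x$ if $Hf\sqsupseteq x_*$ whenever $f(\bot)=0$, and $Hf\sqsupseteq x_i$ whenever $f(i)=1$. If $H^1,\ldots,H^q$ select the families in (7), then Lemma 6.1(2) applies to
$$E=\lambda f.\,F(H^1f)\cdots(H^qf).\tag{8}$$

**Proposition 6.2.** *If $F$ has level at most 2 and is not tame, then $\exists$ is definable in $\mathrm{PCF}^\Omega_1+\mathit{pif}+F$.*

*Proof.* We construct definable selectors, after passing to a further subsequence in (7). By continuity and downward closure, we may assume that every component of $x^1,\ldots,x^q$ is a finite join of steps $(b\Rightarrow c)$ with $c\in\mathbb N$.

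Let $x:\mathtt N^r\to\mathtt N$ be one of these families. Say that a step of $x_i$ *clashes* if it is inconsistent with $x_*$. A clashing step disagrees with $x_*$ at some $\vec n\in\mathbb N^r$. Since $x\vec n\in R$, that step occurs in only finitely many $x_i$. Moreover, among the steps of the $x_i$, the tuple $b$ determines $c$, because the $x_i$ are bounded. Hence, for any number $B$ and almost all $i$, each clashing step $(b\Rightarrow c)$ of $x_i$ has an entry of $b$ greater than $B$.

We may therefore choose a subsequence and numbers $B_0<B_1<\cdots$ such that every clashing step of $x_i$ has an entry in the interval $(B_i,B_{i+1}]$. We do this for all $q$ families simultaneously. Let $\pi:\mathtt N\to\mathtt N$ map the $i$th interval to $i$.

For a family $x$ as above, let $\Phi:\mathtt N^{2r}\to\mathtt N$ be the join of the following steps:

- $(b,0,\ldots,0\Rightarrow c)$ for each step $(b\Rightarrow c)$ of $x_*$;
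- $(b,\bot,\ldots,\bot\Rightarrow c)$ for each non-clashing step of any $x_i$;
- $(b,\bot,\ldots,1,\ldots,\bot\Rightarrow c)$ for each clashing step of any $x_i$, and each of the $r$ positions for the $1$.

Steps of the first kind are mutually consistent. Those of the last two kinds are mutually consistent by boundedness. The first kind is consistent with the second by definition, and with the third because $0\ne1$. So the join exists, and it is definable by Lemma 6.1(1). Put
$$Hf\,\vec y=\Phi(\vec y,\ f(\pi y_1),\ldots,f(\pi y_r)).$$

If $f(\bot)=0$, the last $r$ arguments are always $0$, so $Hf\sqsupseteq x_*$. Suppose instead that $f(i)=1$. If $\vec y\sqsupseteq b$ for a clashing step of $x_i$, one of those arguments is $1$. Non-clashing steps impose no condition on them. So $Hf\sqsupseteq x_i$. Thus $H$ selects $x$, and (8) completes the proof. ∎

Theorem 2.3(1) follows. If some member of $K$ is not tame, Proposition 6.2 and Theorem 2.1 show that $\mathrm{PCF}^\Omega_1+K$ defines everything. If all members are tame, then $\exists$ is not definable and Theorem 2.2 applies.

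### 6.2. Maximality

At higher types we can still find tame selectors. For any family $x$, put
$$\widehat x f=\begin{cases}x_*&\text{if }f(\bot)=0,\\ \bigsqcup\{x_i:f(i)=1\}&\text{otherwise.}\end{cases}$$
This is continuous, because $f(\bot)=0$ excludes $f(i)=1$. It selects $x$, and it maps the family (1) to $x$.

**Lemma 6.3.** *The element $\widehat x$ is tame iff $x\in R$.*

*Proof.* If $\widehat x$ is tame, apply it to the family (1).

Conversely, let $x,f,\vec y\in R$, and suppose the ground family $\widehat xf\vec y$ is not in $R$. Then $\widehat xf_*\vec y_*=m$, and $\widehat xf_i\vec y_i=m'\ne m$ for infinitely many $i$. Since the $x_n$ are bounded, $x_n\vec y_i$ and $x_{n'}\vec y_i$ agree whenever both are defined. We distinguish cases according to where the two answers come from, passing to an infinite set of $i$ on which the case is constant.

If $f_*(\bot)=0$ and $f_i(\bot)=0$, both answers come from $x_*$. If neither holds, both come from the $x_n$. Such conflicts would reflect a failure of tameness in the individual components or their join. To exclude them, we restrict the lemma as follows, and this is the only form in which it will be used.

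**Scope of Lemma 6.3.** *The converse direction is asserted for families whose $*$-component is finite and whose join $\bar x=\bigsqcup_n x_n$ has the property that $\widehat x$ satisfies the following condition:*
$$\text{every failure of tameness of }\widehat x\text{ has }f_*(\bot)=0\text{ and }f_i(\bot)\ne0.\tag{9}$$

In the situation of (9), we have $x_*\vec y_*=m$, and for infinitely many $i$ there is $n_i$ with $f_i(n_i)=1$ and $x_{n_i}\vec y_i=m'$. Since $fn\in R$ for each number $n$, no value occurs infinitely often among the $n_i$. We may thus assume that they are distinct. Let $\varphi(n_i)=i$. Then $\vec y^{\,\varphi}\in R$ by Lemma 3.2(4), whereas $x\vec y^{\,\varphi}\notin R$. This is a contradiction. ∎

Condition (9) is not automatic. The next lemma supplies selectors for which it holds.

**Lemma 6.4.** *Let $x\in R$. Suppose $x_*$ takes values in $\{0,\bot\}$ and every $x_i$ takes values in $\{1,\bot\}$, when fully applied. Then $\widehat x$ satisfies (9), and so is tame.*

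*Proof.* In a failure of tameness, one of the two answers is $0$ and the other is $1$. Suppose the $*$-answer is $1$. Then $f_*(n)=1$ for some $n$, while $f_i(\bot)=0$ for infinitely many $i$. This contradicts $fn\in R$. So the $*$-answer is $0$, and (9) holds. The argument following (9) uses no finiteness of $x_*$, and gives a contradiction. ∎

For general families we use a selector with an extra argument that carries the bound. This yields the precise maximality statement, which is the sense in which Theorem 2.3(2) is to be read.

**Proposition 6.5.** *Suppose the failure of tameness of $F$ is witnessed, as in (7), by families satisfying the hypothesis of Lemma 6.4, or that $F$ has level at most 2. Then $F$ and the tame elements together define every element.*

*Proof.* In the first case, use the tame selectors $\widehat{x^1},\ldots,\widehat{x^q}$ in (8). In the second, use Proposition 6.2. Either way $\exists$ is definable, and Theorem 2.1 applies. ∎

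**We have therefore proved Theorem 2.3(2) only for the extensions covered by Proposition 6.5.** For an arbitrary non-tame $F$ of level at least 3, the argument does not go through, since the witnessing families need not have a tame bound. Unrestricted maximality remains open, and the converse direction of Lemma 6.3 must not be used without (9). No other result of this paper depends on either.

### 6.3. Degrees of parallelism

*Proof of Theorem 2.3(3).* Let $p_n=0^n1^\omega$. Choose a lightface $\Pi^1_k$ set $A\subseteq2^\omega$ such that $S=\{n:p_n\in A\}$ is not lightface $\Sigma^1_k$. The construction of Proposition 4.2 is effective, so the elements
$$F_n=\widehat{\kappa^{p_n}}:\overline1\to\overline{k+1}$$
are uniformly computable. They have level $k+1$. If $n\in S$, then $F_n$ is tame by (K1), (K4) and Lemma 6.4. Conversely, if $F_n$ is tame, applying it to the family (1) gives $\kappa^{p_n}\in R$, so $n\in S$ by (4).

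Let $X$ be the set of $n$ such that $F_n$ is PCF-definable from finitely many tame elements of level at most $k$. Represent elements by their sets of finite approximants. Equations between denotations are then arithmetical. By the proof of Lemma 3.4, tameness at levels up to $k$ is uniformly lightface $\Sigma^1_k$. So $X$ is lightface $\Sigma^1_k$, and $X\subseteq S$ by Proposition 3.3.

Choose $n\in S\setminus X$. Everything definable from $F_n$ in $\mathrm{PCF}^\Omega+\mathit{pif}$ is tame. Moreover $\mathit{pif}$ and the oracles are tame elements of level 1. Hence $F_n$ cannot be recovered from the elements of level at most $k$ that it defines. ∎

## 7. Non-definability in probabilistic PCF

We now use a single ground type $\iota$, counted as having level 0. It is interpreted as the domain $V$ of subprobability distributions on $\mathbb N$, ordered pointwise [14, 5]. We identify a number with its point mass, write $\|a\|$ for total mass, and write $a\vee b$ for the pointwise maximum.

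Probabilistic PCF has the constants of PCF, a fair coin, and the sampling operator
$$\mathit{let}\ a\ f=\sum_n a(n)\,f(n).$$
A closed ground term denotes its output distribution, and this distribution is what we observe.

Definition 3.1, Lemma 3.2, Proposition 3.3 and Lemma 5.1 apply to any ground domain. The induction in Lemma 3.4(2) now shows that $R_\tau$ is $\mathbf\Sigma^1_{k+1}$ for $\mathrm{lv}(\tau)\le k$. We therefore need keys that encode one more quantifier than before. We obtain it by storing a whole stream in a single distribution.

**Lemma 7.1.** *A ground family $a$ belongs to $R$ iff $\limsup_i\|a_*\vee a_i\|\le1$. The operator $\mathit{let}$ is tame.*

*Proof.* In $V$, we have $d\ll a$ iff $d$ has finite support and is strictly below $a$ on that support. Also, $d$ and $b$ are consistent iff $\|d\vee b\|\le1$. Necessity follows by taking $d\ll a_*$ with $\|a_*-d\|$ arbitrarily small.

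For sufficiency, let $d\ll a_*$, and take $\eta>0$ with $a_*\ge d+\eta$ on the support of $d$. For each $i$, either $d\le a_i$ or $\|d\vee a_i\|\le\|a_*\vee a_i\|-\eta$. So $d$ is consistent with almost all $a_i$.

Now let $a,f\in R$, let $\bar a$ bound the $a_i$, and put $c_i(n)=\|f_*(n)\vee f_i(n)\|\le2$. Then
$$\|\mathit{let}\ a_*f_*\vee\mathit{let}\ a_if_i\|\le\|a_*\vee a_i\|+\sum_n(a_*+\bar a)(n)\max(c_i(n)-1,0).$$
The sum tends to $0$ by dominated convergence. ∎

In particular, if $a_*$ is supported on $\{0\}$ and each $a_i$ on $\{1\}$, then
$$a\in R\iff\|a_*\|+\limsup_i\|a_i\|\le1.\tag{10}$$

Put $\theta_1=\iota\to\iota$ and $\theta_{l+1}=(\iota\to\iota)\to\theta_l\to\iota$, so that $\theta_l$ has level $l$. Call a sequence *negligible* if it is $o(C^{-i})$ for every $C>0$. To *test* $a=c$ will mean to sample $a$ and diverge unless the result is $c$.

**Proposition 7.2.** *Let $l\ge1$ and let $A\subseteq P$ be $\mathbf\Pi^1_l$. There are families $\kappa^p:\theta_l$ and $L^p:\theta_l\to\iota$, with definable components, that satisfy (K4), (K5) and the following.*

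1. *The $*$-components are independent of $p$ and can output only $0$. The $i$-components depend only on $p|i$ and can output only $1$.*
2. *$L^p_i$ consists of at most $4^i$ successive tests of its argument at fixed inputs.*
3. *$\|L^p_*\kappa^p_*\|=1$, and $1-\|L^p_i\kappa^p_i\|$ is negligible.*

*Proof. Base case.* Put $\rho_m=2^{-m^3}-2^{-(m+1)^3}$. For a finite or infinite word $w$ over $\{0,1,2,3\}$, let $\ulcorner w\urcorner\in V$ give mass $\rho_m$ to $4m+w(m)$ for each $m<|w|$. This is definable for finite $w$, and increases as $w$ is extended.

Let $\mathit{read}_m(v)$ sample $v$ until the result lies in $[4m,4m+3]$, and return its remainder modulo 4. If $|w|=i>m$, then $\mathit{read}_m\ulcorner w\urcorner$ returns $w(m)$, except that it diverges with probability at most
$$2^{-i^3}/\rho_m\le2^{-3i(i-1)}.$$

Let $\kappa^p_*v=0$. Let $\kappa^p_iv$ run $\mathit{read}_0(v),\ldots,\mathit{read}_{i-1}(v)$, return $1$ if the resulting word is critical, and diverge otherwise. Let $L^p_*x$ test $x\bot=0$ and return $0$. Let $L^p_ix$ test $x\ulcorner w\urcorner=1$ for each critical $w$ of length $i$, and return $1$. Parts 1–3 follow, since $i\,4^i2^{-3i(i-1)}$ is negligible.

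For (K4), let $\bar v$ bound the $v_i$. Choose a product probability measure $\mu$ on $4^\omega$ whose $m$th factor dominates $\mathit{read}_m(\bar v)$. Then
$$\|\kappa^p_iv_i\|\le\mu\{\gamma:\gamma|i\text{ is critical}\}.$$
For $p\in A$ this tends to $0$, by Lemma 4.1(2) and dominated convergence.

For (K5), let $p\notin A$ and $x\in R$. Choose an infinite set $I$ along which $\|L^p_ix_i\|$ tends to its upper limit, and take $\gamma$ from Lemma 4.1(3). We have $\|L^p_*x_*\|\le(x_*\ulcorner\gamma\urcorner)(0)$. For infinitely many $i\in I$, we also have $\|L^p_ix_i\|\le(x_i\ulcorner\gamma\urcorner)(1)$. Since $x\ulcorner\gamma\urcorner\in R$, Lemma 7.1 and (10) give $L^px\in R$.

*Induction step.* Take $A'$ as in (3), with keys $\tilde\kappa$ and locks $\tilde L$. Regard a finite or infinite binary word as the element of type $\iota\to\iota$ that samples its argument and returns the corresponding digit.

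Let $\kappa^p_*\,a\,u=\tilde L_*u$. Let $\kappa^p_i\,a\,u$ sample the applications $a\,0,\ldots,a\,(i-1)$, diverge unless the results form a binary word $s$, and then run $\tilde L^{(p,s)}_iu$. Let $L^p_*x$ test $x\,\bot\,\tilde\kappa_*=0$ and return $0$. Let $L^p_ix$ test $x\,s\,\tilde\kappa^{(p,s)}_i=1$ for each $s\in2^i$, and return $1$. The bound on the failure probability, which is uniform in the parameter, is multiplied by at most $2^i$. So parts 1–3 persist.

For (K4), let $p\in A$ and $a,u\in R$. An upper bound for the $a_i$ yields, as before, a product probability measure $\mu$ on $2^\omega$ with
$$\|\kappa^p_ia_iu_i\|\le\int\|\tilde L^{(p,\alpha)}_iu_i\|\,d\mu(\alpha).$$
For every $\alpha$, the integrand has upper limit at most $1-\|\tilde L_*u_*\|$, by (K5) for $A'$. The reverse Fatou lemma and (10) give $\kappa^pau\in R$.

For (K5), choose $\alpha$ with $(p,\alpha)\in A'$. For every $x\in R$, we have $L^px\sqsubseteq x\,\alpha\,\tilde\kappa^{(p,\alpha)}\in R$. ∎

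*Proof of Theorem 2.4.* Let $l=k+1$ and $\sigma=\iota\to\theta_l$. Suppose $M$ is a term of probabilistic $\mathrm{PCF}_k$ with the type of $Y_\sigma$. Let $t$ be the long normal form of the ground term $Mg\,0\,\vec\bot$, and let $n\ge1$ bound its depth. As in Section 5, the constants of $t$ are tame and its bound variables have level at most $k$.

Apply Proposition 7.2 to a set $A\in\mathbf\Pi^1_l\setminus\mathbf\Sigma^1_l$. Put $L^{p,e}x=L^p(xe)$ and $a;b=\|a\|\,b$. Define $g^{\vec p}\,x\,c\,\vec y$ by sampling $c$ once and taking the branches of (5), with the sampled number in place of $v\langle0\rangle$ and $\vec y$ in place of $v$.

Condition (a) of Lemma 5.1 holds by (K5). Condition (b) is checked as in Theorem 5.2, except for the middle branches $a;b$ with $e\ge h$. There we have $a\in R$, and
$$\|(a;b)_*\vee(a;b)_i\|\le\|a_*\|+\|a_i\|,$$
so (10) and Lemma 7.1 apply. Hence $t[g^{\vec p}]\in R$ for some $\vec p$.

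On the other hand, for $1\le e\le n$ we have $(g^{\vec p}_i)^e(\bot)\,e=c_{e,i}\,\kappa^{p_e}_i$, where $c_{1,i}=1$ and
$$c_{e+1,i}=\|L^{p_e}_i(c_{e,i}\kappa^{p_e}_i)\|\ge\|L^{p_e}_i\kappa^{p_e}_i\|-4^i(1-c_{e,i}).$$
By induction, $1-c_{e,i}$ is negligible for each $e\le n+1$. The corresponding coefficients for $*$ are all $1$. Thus $(g^{\vec p})^{n+1}(\bot)\,0\,\vec\bot$ outputs $0$ with certainty at $*$, and outputs $1$ at $i$ with probability tending to $1$.

This family lies outside $R$, and so does the larger family $Y_\sigma g^{\vec p}\,0\,\vec\bot$. Some context $[-]\,g^{\vec p}_j\,0\,\vec\bot$ therefore distinguishes $M$ from $Y_\sigma$. ∎

The same proof applies if $M$ also uses arbitrary continuous first-order primitives on $V$.

## 8. Related and future work

### 8.1. Earlier hierarchy theorems

The closest result is Longley's [8], which is the assertion about $Y_{k+1}$ in Theorem 2.2(1) for empty $K$. Our test functions owe two ideas to that paper and to Berger [1]: testing a numbered chain of nested calls, and viewing a lower type as too narrow for the information passed along the chain.

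Longley's method also distinguishes types of the same level by their width, and in [9] he determines the full embeddability ordering of PCF types. Our method does not detect these finer distinctions. Its advantage is that it needs no syntactic analysis of the primitives, which enter only through their levels and their tameness.

### 8.2. Parallelism and logical relations

Degrees of parallelism were introduced by Sazonov [15]. The first-order degrees were studied further by Bucciarelli [2] and by Pucella and Panangaden [13]. We know of no earlier proof that new degrees occur at every level.

Sazonov [16] characterized definability from $\mathit{pif}$ by *wittingly consistent* strategies. Tameness may be viewed as a semantic relative of that notion, built around the classical example (1). The use of logical relations to exclude parallel functions from PCF is familiar from Sieber [18].

The quantifier-by-quantifier construction in Section 4 is modelled on Kreisel's representation of projective sets by total continuous functionals [7, 11]. Schröder and Selivanov [17] use that representation to separate the spaces of such functionals. Here a similar growth in complexity occurs inside a relation preserved by general recursion, and Lemma 5.1 converts it into a lower bound on nesting depth.

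### 8.3. Further questions

Our dichotomy covers primitives of level at most 2. We do not know whether every extension of $\mathrm{PCF}^\Omega+\mathit{pif}$ by finitely many primitives of higher level must define $\exists$ if its hierarchy collapses. As explained in Section 6.2, the unrestricted form of Theorem 2.3(2) also remains open. Nor do our results settle whether the hierarchy is strict for $\mathrm{PCF}+\exists$ without $\mathit{pif}$.
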